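# Entanglement of a nanomechanical resonator with a microwave field at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a heralded cat state of a nanomechanical resonator and a microwave cavity to be entangled in thermal baths. Before the entanglement disappears it becomes bound: the partial transpose is still negative, yet neither Bell pairs nor secret key can be distilled. Disentanglement times and a threshold coupling follow from the condition.

*keywords*: nanomechanical, cat states, thermal noise, bound entanglement.

## 1 Introduction

Superconducting qubits are now used to prepare cat states of two microwave cavities [2], of a mechanical resonator [3] and of a thermally excited mode [4]. Ringsmuth and Milburn [1] proposed an early scheme of this kind, in which a Cooper pair box entangles a nanomechanical resonator with a microwave cavity. They solved it with both baths at zero temperature, an assumption they regarded as doubtful for the mechanics. In this paper we determine exactly when such states are entangled in thermal baths. We also show that the entanglement passes through an undistillable phase before it vanishes.

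A two-mode Gaussian state is separable if its partial transpose is positive (PPT) [5] and distillable if it is not (NPT) [6]. Entangled coherent states are tractable at zero temperature, where they remain two-qubit states [7]. Thermal noise gives them infinite rank, and to our knowledge only sufficient conditions for entanglement are then known. Hot cat states were studied in [8], and recent tests for dephased ones appear in [9].

The strongest results on thermal damping are those of Filippov and Ziman [10] and Filippov and Termanova [11]. They used a witness to show that suitable odd cat states outlive every Gaussian state. This does not decide when the state becomes separable, or whether its remaining entanglement can be distilled. The existence of undistillable NPT states was itself open from 2000 [12] until Faisal [13] found them in the Werner family. We show that thermal damping of a cat state produces them.

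In [1] the qubit couples to the cavity $a$ and the resonator $b$ through

$$H=\sigma_zH_0,\qquad H_0=\chi a^\dagger a+\Omega b^\dagger b+\kappa(ab^\dagger+a^\dagger b).\tag{1}$$

We include bath occupations $\bar n_j$ and qubit dephasing at rate $\Gamma$,

$$\dot\varrho=-i[H,\varrho]+\sum_{j=a,b}\gamma_j\big\{(\bar n_j+1)\mathcal L[a_j]+\bar n_j\mathcal L[a_j^\dagger]\big\}\varrho+\tfrac\Gamma2\mathcal L[\sigma_z]\varrho,\tag{2}$$

where $a_j$ is $a$ or $b$ and $\mathcal L[c]\varrho=c\varrho c^\dagger-\frac12\{c^\dagger c,\varrho\}$. The qubit starts in an eigenstate of $\sigma_x$ and is finally measured in that basis. In terms of the $\sigma_z$ blocks of $\varrho$, the heralded state is $\rho\propto\varrho_{++}+\varrho_{--}\pm(\varrho_{+-}+\varrho_{-+})$.

## 2 Thermal cat states

For one mode define $\Theta_N(\alpha,\alpha')$ by its characteristic function,

$$\mathrm{tr}\big[\Theta_N(\alpha,\alpha')e^{ua^\dagger}e^{va}\big]=\exp(Nuv+u\alpha'+v\alpha).\tag{3}$$

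For $\alpha'=\alpha^*$ this is a displaced thermal state, and $\Theta_0(\alpha,\beta^*)=|\alpha\rangle\langle\beta|/\langle\beta|\alpha\rangle$. For two modes, $\Theta$ denotes the tensor product with occupations $N_a,N_b$. A thermal cat state is, up to local displacements, a state of the form

$$\rho\propto\Theta(\delta,\delta^*)+\Theta(-\delta,-\delta^*)+\mathcal V\big[e^{i\varphi}\Theta(\zeta,-\zeta^*)+e^{-i\varphi}\Theta(-\zeta,\zeta^*)\big],\tag{4}$$

with $\delta,\zeta\in\mathbb C^2$. Here $\mathcal V>0$ is the visibility of the qubit fringes. The two readout results differ only by $\varphi\to\varphi+\pi$. Define

$$k_j=\frac{2\,\mathrm{Re}(\delta_j^*\zeta_j)}{N_j(N_j+1)},\qquad
\Lambda=-\ln\mathcal V-\sum_j\left[\frac{|\delta_j+\zeta_j|^2}{2(N_j+1)}+\frac{|\delta_j-\zeta_j|^2}{2N_j}\right].\tag{5}$$

Suppose that $N_j>0$ and $k_j>0$, and put $k=\min(k_a,k_b)$ and $\Delta=|k_a-k_b|$. We will prove the following for every $\varphi$.

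**(I)** The state is separable if $\Lambda\ge k$, and NPT if $\Lambda<k$.

**(II)** It is distillable if $\Lambda<k-\ln(1+e^{-\Delta})$.

**(III)** There is an $\varepsilon>0$ such that, for $k-\varepsilon<\Lambda<k$, the state is NPT but undistillable from any number of copies and has zero distillable secret key. A single $\varepsilon$ serves on any compact set of positive $(k_a,k_b)$.

Two regimes of the scheme give states of the form (4). In both we use the fact that damping acts on (3) as $-\frac\gamma2(u\partial_u+v\partial_v)+\gamma\bar nuv$. It therefore preserves that form, with $\dot N=\gamma(\bar n-N)$ and with $\alpha,\alpha'$ decaying at rate $\gamma/2$.

**Cold gate followed by warm storage.** For coherent initial states and $\bar n_j=0$, the branches found in [1] are coherent states $|\alpha_\pm,\beta_\pm\rangle$. Their mutual coherence is reduced by a factor $f$ with $|f|\le1$, which may include dephasing. Put $\delta^0_a=(\alpha_+-\alpha_-)/2$ and $\delta^0_b=(\beta_+-\beta_-)/2$.

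Now store the heralded state in thermal baths for a time $t$. With $\eta_j=e^{-\gamma_jt}$ we obtain (4) with

$$N_j=\bar n_j(1-\eta_j),\qquad \delta_j=\zeta_j=\sqrt{\eta_j}\,\delta_j^0,\qquad \mathcal V=|f|e^{-2\sum_j|\delta_j^0|^2}.$$

Hence

$$k_j=\frac{2\eta_j|\delta_j^0|^2}{N_j(N_j+1)},\qquad
\Lambda=\ln\frac1{|f|}+2\sum_j|\delta_j^0|^2\Big(1-\frac{\eta_j}{N_j+1}\Big).\tag{6}$$

**Warm gate.** Suppose instead that the modes start in thermal equilibrium and are held by drives at coherent amplitudes $\alpha_0,\beta_0$. In the displaced frame, $H_0$ acquires a constant, which only shifts $\varphi$. It also acquires linear terms of strengths $g_a=|\chi\alpha_0+\kappa\beta_0|$ and $g_b=|\kappa\alpha_0+\Omega\beta_0|$. In the limit of large amplitudes at fixed $g_j$, and after local phase rotations,

$$H=i\sigma_z\sum_jg_j(a_j^\dagger-a_j).$$

This is the usual conditional displacement [15]. Its block equations have Gaussian solutions, as treated generally in [16].

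The diagonal blocks have $N_j=\bar n_j$ and $\dot\delta_j=g_j-\gamma_j\delta_j/2$. In the equation for $\varrho_{+-}$, the term $g\{a^\dagger-a,\cdot\}$ acts on (3) as $g(2\partial_u-2\partial_v+v-u)$. Matching powers of $u$ and $v$ gives

$$\zeta_j=(2\bar n_j+1)\delta_j,\qquad \frac{d}{dt}\ln\mathcal V=-\Gamma-4\sum_jg_j\zeta_j.$$

Since $4\int_0^t g_j\delta_j\,dt'=2\delta_j^2+2\gamma_j\int_0^t\delta_j^2\,dt'$, Eq. (5) becomes

$$k_j=\frac{2(2\bar n_j+1)}{\bar n_j(\bar n_j+1)}\,\delta_j^2,\qquad
\Lambda=\Gamma t+2\sum_j\gamma_j(2\bar n_j+1)\int_0^t\delta_j^2\,dt'.\tag{7}$$

## 3 Separable and distillable cases

We first remove the thermal envelope by a local filter, in the spirit of the normal forms used for qubit channels in [17]. Let $\tau=\Theta_N(0,0)$ and $w=\sqrt{N(N+1)}$. Then

$$\Theta_N(\alpha,\alpha')=e^{-(N+1/2)\alpha\alpha'/w^2}\;\tau^{1/2}e^{(\alpha a^\dagger+\alpha'a)/w}\,\tau^{1/2},$$

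because both sides have the expectation $(N+1)^{-1}e^{-(z^*-\alpha')(z-\alpha)/(N+1)}$ in a coherent state $|z\rangle$.

The exponents in (4) therefore contain the quadratures $X_j=(\delta_ja_j^\dagger+\delta_j^*a_j)/w_j$ and $P_j=i(\zeta_ja_j^\dagger-\zeta_j^*a_j)/w_j$. These satisfy $[X_j,P_j]=ik_j$. Local Gaussian unitaries $U_j$ bring them to $\sqrt{k_j}\,x_j$ and $\sqrt{k_j}\,p_j$, and a displacement included in $U_a$ removes the phase $\varphi$. With $F_j=\tau_j^{1/2}U_j$ and $F=F_a\otimes F_b$,

$$\rho\propto FTF^\dagger,\qquad T=\cosh X-B\cos P,\qquad B=e^{(k_a+k_b)/2-\Lambda},\tag{8}$$

where $X=\sum_j\sqrt{k_j}\,x_j$ and $P=\sum_j\sqrt{k_j}\,p_j$.

Unbounded operators such as $T$ are read as quadratic forms on finite sums of polynomials times Gaussian wave functions. Every such vector has exponentially decaying number-state amplitudes, while

$$|\langle m|e^{ua^\dagger}e^{va}|n\rangle|\le e^{|u|\sqrt m+|v|\sqrt n}.$$

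Expectations of $T$, and of its partial transpose $T^{\rm PT}$, are thus limits of their number-state truncations, taken after applying the local unitaries. On a truncated space $\tau^{1/2}$ is invertible. So if $T^{\rm PT}$ is negative on some vector, then $\rho^{\rm PT}$ is negative on a vector of no larger Schmidt rank.

Relabel the modes so that $k_a\ge k_b=k$, and put

$$\xi=\sqrt{k_a/2},\qquad r=\sqrt{k_b/k_a},\qquad \theta=e^{k-\Lambda}-1.$$

Let $c_{++}=c_{--}=1$ and $c_{+-}=c_{-+}=-(1+\theta)$. With $Z=\xi(a+rb)$ we have $X=Z+Z^\dagger$ and $iP=Z-Z^\dagger$. Normal ordering gives

$$T\propto\sum_{\mu,\nu=\pm1}c_{\mu\nu}\,e^{\mu\nu k/2}\,e^{\mu Z^\dagger}e^{\nu Z}.$$

Since $r^2\xi^2=k/2$, the factor $e^{\mu\nu k/2}$ is exactly what is needed to put mode $b$ in antinormal order:

$$T\propto\sum_{\mu,\nu}c_{\mu\nu}\,e^{\mu\xi a^\dagger}e^{\nu\xi a}\otimes e^{\nu r\xi b}e^{\mu r\xi b^\dagger}.\tag{9}$$

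An antinormally ordered operator is an integral over coherent states. Thus $T\propto\mathcal M(G)$, where $D$ is the displacement operator and

$$\mathcal M(G)=\int\frac{d^2y}{\pi}\,D(-ry)\,G\,D(-ry)^\dagger\otimes|y\rangle\langle y|,\qquad
G=\sum_{\mu,\nu}c_{\mu\nu}e^{\mu\xi a^\dagger}e^{\nu\xi a}.\tag{10}$$

After $F$ is applied, this integral converges in trace norm. Its first factor is a combination of four fixed trace-class operators with coefficients $e^{O(|y|)}$, and the trace of its second factor is a decaying Gaussian in $y$.

If $\Lambda\ge k$, the matrix $c$ is positive semidefinite, so $G\ge0$. Eq. (10) then writes $\rho$ as a mixture of product states.

For the converse we transpose mode $b$ in (9). The resulting change of commutator is related to the Narcowich–Wigner viewpoint of [18]. We find

$$T^{\rm PT}\propto\sum_{\mu,\nu}c_{\mu\nu}e^{\mu\tilde Z^\dagger}e^{\nu\tilde Z},\qquad \tilde Z=\xi(a+rb^\dagger).\tag{11}$$

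For $r<1$, the squeezed state proportional to $\sum_n(-r)^n|n,n\rangle$ is annihilated by $\tilde Z$. The sum in (11) has expectation $\sum c_{\mu\nu}=-2\theta$ in this state.

For $r=1$, use the same state with parameter $r'\to1$. Now $\tilde Z$ commutes with its adjoint, and $\mu\tilde Z^\dagger+\nu\tilde Z$ is a multiple of $x_a+x_b$ or of $p_a-p_b$. These variables are centred Gaussians whose variances tend to zero, so the expectation again tends to $-2\theta$. It is negative when $\Lambda<k$, which proves (I).

For (II), write $T^{\rm PT}=\cosh X-B\cos P'$ with $P'=\sqrt{k_a}\,p_a-\sqrt{k_b}\,p_b$. The product unitary $e^{-iP'}$ shifts both positions and increases $X$ by $\Delta$. Let $\psi$ be a normalised product of Gaussian packets, narrow in position and centred where $X=-\Delta/2$.

The vector $\psi+e^{-iP'}\psi$ has Schmidt rank two. As the packet widths tend to zero, its expectation of $T^{\rm PT}$ tends to $2\cosh(\Delta/2)-B$. This is negative precisely under the condition in (II). A negative expectation on a vector of Schmidt rank two implies distillability [19].

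## 4 Bound entangled case

Consider the unnormalised Werner state

$$W=\sum_{m,n=0}^{d-1}\big(|m,n\rangle\langle m,n|-q\,|m,n\rangle\langle n,m|\big),\qquad 1/d<q\le1,$$

which is NPT throughout this range. We use two known results.

- Faisal [13] proved that for every $d\ge3$ there is a $q>1/d$ for which $W$ is undistillable from any number of copies.
- Blakaj et al. [14] proved that one such Werner state also has zero distillable secret key.

We will show that, for any $d$, any $q>1/d$ and all sufficiently small $\theta>0$,

$$\rho=\sigma+\int(K_\omega\otimes L_\omega)\,W\,(K_\omega\otimes L_\omega)^\dagger\,d\omega,\qquad \int\|K_\omega\|^2\|L_\omega\|^2d\omega<\infty,\tag{12}$$

where $\sigma$ is separable and the integral includes a discrete sum. The plan is to find a bounded operator $Y$ on mode $a$ such that $\mathcal M(Y)$ is made locally from $W$, and such that subtracting a small multiple of $Y$ from $G$ leaves a positive operator.

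**Embedding the Werner state.** Define the average over local displacements

$$\mathcal T(E)=\int\frac{d^2y}{\pi}\,[D(-ry)\otimes D(y)]\,E\,[D(-ry)\otimes D(y)]^\dagger,$$

so that $\mathcal M(G)=\mathcal T(G\otimes|0\rangle\langle0|)$. Write $|\alpha)=e^{\alpha a^\dagger}|0\rangle$, and take all such amplitudes real. A Gaussian integral shows that the expectation of $\mathcal T\big(|\alpha,\beta)(\alpha',\beta'|\big)$ in the coherent state $|z_a,z_b\rangle$ is

$$\frac1{1+r^2}\exp\frac{(\alpha+r\beta)z^*+(\alpha'+r\beta')z-|z|^2+(\beta-r\alpha)(\beta'-r\alpha')}{1+r^2},$$

where $z=z_a+rz_b$. Comparing with the case $\beta=\beta'=0$ gives

$$\mathcal T\big(|\alpha,\beta)(\alpha',\beta'|\big)=e^{(1-r^2)\beta\beta'-r(\alpha\beta'+\alpha'\beta)}\,\mathcal M\big(|\alpha+r\beta)(\alpha'+r\beta'|\big).\tag{13}$$

Let $M$ be a large integer, and put $\ell=2\xi M$ and $s=M^{-1/2}$. Embed the two $d$-level systems by

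$$K|m\rangle=e^{-r\ell sm^2/2}\,|{-m\ell}),\qquad L|n\rangle=e^{-[r\ell s+(1-r^2)s^2]n^2/2}\,|ns).$$

By (13), $\mathcal T\big[(K\otimes L)W(K\otimes L)^\dagger\big]=\mathcal M(Y_0)$. With $\alpha_{mn}=-m\ell+rsn$,

$$Y_0=\sum_{m,n}\Big[e^{-r\ell s(m-n)^2}|\alpha_{mn})(\alpha_{mn}|-q\,e^{-(1-r^2)s^2(m-n)^2/2}\,|\alpha_{mn})(\alpha_{nm}|\Big].$$

Finally let $x=x_a$, $h=\sqrt2\,\xi$ and

$$Y=\sum_{l\in\mathbb Z}E_lY_0E_l^\dagger,\qquad E_l=e^{2\pi ilx/h}.$$

This operator is bounded, since Parseval's identity and the Cauchy–Schwarz inequality give

$$\sum_l|(\alpha|E_l^\dagger|\psi\rangle|^2\le h\,\|\psi\|^2\sup_x\sum_l\langle x+lh|\alpha)^2 .$$

Each $E_l$ is a displacement, so $F\mathcal M(Y)F^\dagger$ has the form of the integral in (12). The local operators are $F_aD(-ry)E_lK$ and $F_bD(y)L$. Their norms decay as Gaussians in the respective displacements, which gives the required convergence.

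**Negativity on periodic functions.** Let $\psi_0(x)=e^{-x^2/2}A(x)$, where $A$ has period $h$, and let $\vartheta(x)=\sum_le^{-(x+lh)^2}$. We have

$$e^{-x^2/2}\langle x|\alpha)=\pi^{-1/4}e^{-(x-\alpha/\sqrt2)^2},$$

and $\ell/\sqrt2=Mh$ is a whole number of periods. Parseval's identity therefore yields

$$\langle\psi_0|Y|\psi_0\rangle=\frac h{\sqrt\pi}\int_0^h|A|^2\,\Xi\,dx,\qquad \|\psi_0\|^2=\int_0^h|A|^2\,\vartheta\,dx.$$

Here, with $\vartheta_n(x)=\vartheta(x-rsn/\sqrt2)$,

$$\Xi=\sum_{m,n}\Big[e^{-r\ell s(m-n)^2}\vartheta_n^2-q\,e^{-(1-r^2)s^2(m-n)^2/2}\,\vartheta_m\vartheta_n\Big].$$

As $M\to\infty$ we have $s\to0$ and $\ell s\to\infty$. Hence $\Xi\to d(1-qd)\vartheta^2$ uniformly in $x$. The limit is strictly negative because $q>1/d$. Fixing a large $M$, we obtain a $\lambda>0$ such that

$$\langle\psi_0|Y|\psi_0\rangle\le-\lambda\|\psi_0\|^2\tag{14}$$

for every $\psi_0$ of this form.

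**Control of the other functions.** With $R=2\sinh(\xi a)$, the operator in (10) is

$$G=R^\dagger R-\theta e^{\xi^2/2}\,[D(\xi)+D(-\xi)].\tag{15}$$

For a general $\psi=e^{-x^2/2}A(x)$, the operator $a$ acts on $A$ as $\partial_x/\sqrt2$. Thus

$$\|R\psi\|^2=\int e^{-x^2}\,|A(x+h/2)-A(x-h/2)|^2\,dx.$$

Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is formed from the periodic extension of $A$ on $[-h/2,h/2)$. For $x_0$ in this interval put $x_l=x_0+lh$ and

$$\mathcal E(x_0)=\sum_le^{-(x_l+h/2)^2}|A(x_{l+1})-A(x_l)|^2.$$

The integral of $\mathcal E$ over the interval is $\|R\psi\|^2$.

The $|l|$ midpoints between $x_0$ and $x_l$ have modulus at most $|x_l|-h/2$, and $|x_l|\ge(|l|-\frac12)h$. Telescoping and the Cauchy–Schwarz inequality give

$$e^{-x_l^2}|A(x_l)-A(x_0)|^2\le|l|\,e^{-(|l|-3/4)h^2}\,\mathcal E(x_0).$$

Summing over $l$ and integrating over $x_0$,

$$\|\psi_1\|^2\le C_1\|R\psi\|^2,\qquad C_1=\sum_l|l|e^{-(|l|-3/4)h^2}.\tag{16}$$

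Now combine (14) and (16) with $\|\psi_0\|^2\ge\frac12\|\psi\|^2-\|\psi_1\|^2$:

$$\begin{aligned}\langle\psi|Y|\psi\rangle&\le-\lambda\|\psi_0\|^2+2\|Y\|\|\psi_0\|\|\psi_1\|+\|Y\|\|\psi_1\|^2\\&\le-\tfrac\lambda4\|\psi\|^2+C_2\|R\psi\|^2,\end{aligned}$$

where $C_2=C_1(\lambda/2+\|Y\|+2\|Y\|^2/\lambda)$. By (15),

$$G-Y/C_2\ge0\qquad\text{for}\qquad0\le\theta\le\theta_0=\frac{\lambda e^{-\xi^2/2}}{8C_2}.$$

The splitting $\mathcal M(G)=\mathcal M(G-Y/C_2)+\mathcal M(Y)/C_2$ then proves (12), since the first term is separable by (10). We may take $\varepsilon=\ln(1+\theta_0)$. All the estimates are uniform on compact sets of $\xi>0$, $0<r\le1$.

**Consequences.** Choose $W$ to be the state of [13, 14], and expand $\rho^{\otimes n}$ using (12), as is done for mixtures with separable states in [12]. Apply any product operator that maps each party's $n$ modes to a qubit.

The result is a mixture of locally filtered versions of $W^{\otimes m}$ with $m\le n$. Each is a PPT two-qubit operator, because otherwise $W$ would be distillable [19]. No local protocol on $\rho^{\otimes n}$ can therefore exceed singlet fidelity $1/2$.

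Eq. (12) also describes a local preparation of $\rho$ from $W$ with nonzero probability. The parties publicly choose a term, giving the term $\omega$ a weight proportional to $\|K_\omega\|^2\|L_\omega\|^2$. They then apply the normalised filters and announce success, or prepare $\sigma$ if that term was chosen. An eavesdropper obtains at most a purification of the output. A positive key rate for $\rho$ would thus give one for $W$. Together with (I), this proves (III).

## 5 Discussion and conclusion

For the cold gate with warm storage, (I) and (6) show that the state is entangled if and only if

$$\ln\frac1{|f|}+\epsilon_ak_a+\epsilon_bk_b<\min(k_a,k_b),\qquad \epsilon_j=4\bar n_j(\bar n_j+1)\sinh^2\frac{\gamma_jt}2.\tag{17}$$

The left side increases with $t$, while the right side falls from infinity to zero. There is therefore a single disentanglement time $t_*$. The state is distillable at early times, bound entangled on an interval ending at $t_*$, and separable from $t_*$ onwards.

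For identical baths, $|f|=1$ and $|\delta_a^0|=|\delta_b^0|$, as in the symmetric example of [1],

$$\sinh(\gamma t_*/2)=[8\bar n(\bar n+1)]^{-1/2}.$$

Survival up to this time was shown for odd cats in [10]. The separability beyond it, and the bound entanglement before it, are new.

For unequal baths, (17) can be met by some cat state exactly when $\epsilon_a+\epsilon_b<1$. This is the sufficient condition of [11], written in our variables. It is therefore the exact limit for two-component entangled coherent states, and no change of amplitudes or phase can improve it.

If the cavity bath is strictly cold, the criterion becomes $\Lambda<k_b$ and there is no bound phase. Indeed, when $\Lambda<k_b$, adding a little noise to the cavity leaves a state covered by (II). When $\Lambda\ge k_b$, the state is a limit of separable states.

As an estimate, take the design values of [1]: frequencies of 1 GHz, $\gamma_b=10\gamma_a$, and couplings giving $|\delta_b^0|=|\delta_a^0|/2$. At 20 mK both baths have $\bar n\approx0.1$. Neglecting loss during the gate, (17) gives $t_*\approx1.9/\gamma_b$ for any size of cat.

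For the warm gate without dephasing, (7) gives $k\propto t^2$ and $\Lambda\propto t^3$ at short times. Entanglement is then heralded at every temperature without precooling.

With dephasing and identical modes, write $k-\Lambda=g^2J(t)-\Gamma t$. Entanglement occurs at some time exactly when $g^2>g_c^2=\Gamma/\max_t[J(t)/t]$. Since $\delta(t)$ is concave, $\int_0^t\delta^2dt'\ge t\delta^2/3$. Hence $J>0$ requires $\gamma t<3/[2\bar n(\bar n+1)]$. For large $\bar n$ we may thus put $\delta=gt[1+O(\bar n^{-2})]$, and maximising gives

$$g_c^2=\frac43\,\Gamma\gamma\,\frac{\bar n^2(\bar n+1)^2}{2\bar n+1}\,\big[1+O(\bar n^{-2})\big].$$

Just above threshold, the entangled times lie in a compact interval away from zero, on which $k-\Lambda\le(g^2-g_c^2)J$. By (III), all the entanglement heralded at such a coupling is bound.

Three limitations remain.

1. The warm gate is solved in the large-amplitude limit. Duhamel's formula bounds the omitted effect in trace norm by $\int_0^t\|[\sigma_zH_0,\varrho]\|_1dt'$, which vanishes in that limit. The NPT and distillability conclusions therefore persist at sufficiently large finite amplitude. We have not proved this for separability or undistillability.
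2. The width $\varepsilon$ supplied by our proof is very small, and we have not located the true boundary of distillability. By (II), the bound phase has width at most $\ln(1+e^{-\Delta})$ in $\Lambda$, so it should be sought in a device with $k_a\approx k_b$.
3. Statement (III) uses the recent preprints [13, 14]. Statements (I) and (II) and the decomposition (12) do not depend on them.

Within these limits, the states of [1] obey an exact partial-transpose criterion at finite temperature, as two-mode Gaussian states do. Unlike Gaussian states, they lose their distillability strictly before they lose their entanglement.

## References

1. A. K. Ringsmuth and G. J. Milburn, *Entangling a nanomechanical resonator with a microwave field*, arXiv preprint (March 2007).
2. C. Wang et al., Science **352**, 1087 (2016).
3. M. Bild et al., Science **380**, 274 (2023).
4. I. Yang et al., *Hot Schrödinger cat states*, Sci. Adv. **11** (2025).
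5. R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).
6. G. Giedke, L.-M. Duan, J. I. Cirac and P. Zoller, Quantum Inf. Comput. **1**(3), 79 (2001).
7. F. Lastra, G. Romero, C. E. López, N. Zagury and J. C. Retamal, arXiv:0801.1664.
8. H. Jeong and T. C. Ralph, Phys. Rev. Lett. **97**, 100401 (2006).
9. E. Callus, M. Gärttner and T. Haas, arXiv:2602.21688; S. Deside, V. Kala and N. J. Cerf, arXiv:2611.17021.
10. S. N. Filippov and M. Ziman, arXiv:1405.1754.
11. S. Filippov and A. Termanova, arXiv:2212.14745.
12. D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal and A. V. Thapliyal, Phys. Rev. A **61**, 062312 (2000); W. Dür, J. I. Cirac, M. Lewenstein and D. Bruß, Phys. Rev. A **61**, 062313 (2000).
13. I. Faisal, *Bound entanglement with negative partial transpose exists in every local dimension at least three*, arXiv:2611.34921.
14. V. Blakaj, K. Horodecki, S. Poszwa, T. Theurer and M. Winczewski, *NPT states with zero distillable secret key and the relative entropy of secrecy*, arXiv:2611.37775.
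15. A. Eickbusch et al., Nat. Phys. **18**, 1464 (2022).
16. L. Braccini, S. Bose and A. Serafini, arXiv:2510.01156.
17. S. N. Filippov, V. V. Frizen and D. V. Kolobova, arXiv:1708.08208.
18. M. Frigerio et al., arXiv:2611.03544.
19. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **80**, 5239 (1998).
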